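# Rates of convergence to the fundamental solution of the fractional $p$-Laplace flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equation $u_t+(-\Delta_p)^su=0$ in $\mathbb R^n$, with $s\in(0,1)$, $p>2n/(n+s)$ and $p\ne2$. Vázquez proved that solutions of finite mass approach a self-similar fundamental solution $U$, without a rate. We prove that the relative error $u/U-1$ tends to zero uniformly, like a power of $t$. For $p<2$ we obtain the optimal power $t^{-\min\{1,\beta\}}$, where $\beta=1/(n(p-2)+sp)$, for all nonnegative data dominated by a multiple of the profile of $U$. The proofs use barriers, a quantitative moving plane method and a comparison principle for the concentration of mass.

## 1. Introduction

This paper concerns the large time behavior of the Cauchy problem
$$u_t+(-\Delta_p)^su=0\quad\text{in }\mathbb R^n\times(0,\infty),\qquad u(\cdot,0)=u_0,\tag{1.1}$$
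where $s\in(0,1)$ and
$$(-\Delta_p)^su(x)=2\,\mathrm{P.V.}\int_{\mathbb R^n}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}\,dy .$$
This is the gradient flow in $L^2$ of $\frac1p[u]^p_{W^{s,p}(\mathbb R^n)}$. We assume throughout that $p\neq2$ and $p>2n/(n+s)$. The second condition means that
$$\beta:=\frac1{n(p-2)+sp}>0 .$$
In this range mass is conserved, and for each $M>0$ there is a self-similar solution
$$U_M(x,t)=t^{-n\beta}F_M(xt^{-\beta})$$
with initial value $M\delta_0$. It attracts the solutions of mass $M$ [V20, V21]. We ask how fast this happens. The profile $F_M$ is not explicit, and we know of no entropy that could replace the one used for the local $p$-Laplacian.

## 2. Main results

We state the degenerate and the singular case separately. The notion of solution is recalled in Section 4.

**Theorem 2.1.** *Let $p>2$. There is $\gamma=\gamma(n,s,p)>0$ with the following property. If $|u_0|\le C_0(1+|x|)^{-n-sp}$ and $M=\int u_0>0$, then the solution of (1.1) satisfies*
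$$\Big\|\frac{u(\cdot,t)}{U_M(\cdot,t)}-1\Big\|_{L^\infty(\mathbb R^n)}\le Ct^{-\gamma},\qquad t\ge1,$$
*where $C=C(n,s,p,u_0)$. In particular, $u$ is eventually positive everywhere.*

Our principal result is the next one.

**Theorem 2.2.** *Let $\frac{2n}{n+s}<p<2$. If $0\le u_0\le C_0F_1$ and $M=\int u_0>0$, then the solution of (1.1) satisfies*
$$\Big\|\frac{u(\cdot,t)}{U_M(\cdot,t)}-1\Big\|_{L^\infty(\mathbb R^n)}\le Ct^{-\min\{1,\beta\}},\qquad t\ge1,$$
*where $C=C(n,s,p,u_0)$. If $\beta<1$, there are also $x_0\in\mathbb R^n$ and $\nu=\nu(n,s,p)>\beta$ such that*
$$\Big\|\frac{u(\cdot+x_0,t)}{U_M(\cdot,t)}-1\Big\|_{L^\infty(\mathbb R^n)}\le Ct^{-\nu},\qquad t\ge1 .$$

The exponent $\min\{1,\beta\}$ cannot be improved, even if the error is measured in $L^1$; see Section 9. For $p>2$ we do not determine the best exponent.

*Remark 2.3.* For $p<2$ the profile decays like $|x|^{-\min\{n+sp,\,sp/(2-p)\}}$, with a logarithmic correction when the two exponents agree [V21]. Both theorems cover bounded, nonnegative data with compact support. A bound by the profile is also necessary: if the relative error is finite at some time, then the solution satisfies such a bound at that time.

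*Remark 2.4.* Let $u$ and $v$ be two solutions with the same mass, as in either theorem, and let $\gamma$ be the corresponding exponent. Then
$$\|u(t)-v(t)\|_{L^r(\mathbb R^n)}\le Ct^{-n\beta(1-1/r)-\gamma},\qquad 1\le r\le\infty,\quad t\ge1 .$$

## 3. Known results

Well-posedness of the flow is treated in [MRT, V16]. In bounded domains, Vázquez [V16] found the asymptotic profile for $p>2$ and zero exterior data. Li and Lindgren [LL] proved sharp decay estimates for the difference of two solutions with the same exterior data. Their proofs use the Poincaré inequality, and their constants depend on the measure of the domain. Remark 2.4 addresses their question in the whole space.

For (1.1), Vázquez constructed $U_M$ and proved convergence to it, together with two-sided bounds, in [V20] for $p>2$ and in [V21] for $p<2$. The question of rates is left open there. We are not aware of an earlier rate for any $p\ne2$.

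For the local $p$-Laplacian, convergence goes back to Kamin and Vázquez [KV]. Rates were obtained by entropy methods in [DD], and the relative error is studied in [BSS]. For the fast diffusion equation, the rate $1/t$ in relative error is due to Carrillo and Vázquez [CV] for radial data; see also [KM].

Several of our tools have earlier versions. Comparing concentrations with a time shift of the fundamental solution is the idea of [CV]. Concentration comparisons for equations involving the linear fractional Laplacian appear in [VV, FV]. The term that we call the gain is the nonlocal good term of [Si, CCV], and our use of it at small scales resembles the nonlinear maximum principle of [CoV]. Moving planes were applied to the fractional $p$-Laplacian in [CL]. Interior Lipschitz estimates for the flow can be found in [P]; the global estimate that we need is proved directly.

## 4. Preliminaries

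### 4.1. Notation

We write $A=(-\Delta_p)^s$ and
$$J(\xi)=|\xi|^{p-2}\xi,\quad K(z)=|z|^{-n-sp},\quad Df=f(x)-f(y),\quad \langle x\rangle=1+|x|,\quad\xi_\pm=\max\{\pm\xi,0\}.$$
Inside integrals, $K$ means $K(x-y)$. The area of the unit sphere is $\omega$. Radial functions are also regarded as functions of $r=|x|$. We often use
$$J(a)-J(b)\ge c_p(|a|+|b|)^{p-2}(a-b),\qquad a>b.\tag{4.1}$$

Fix a smooth probability density $\varphi$ supported in $B_1$. Put $\varphi_{x,\rho}=\rho^{-n}\varphi((\cdot-x)/\rho)$ and $(f)_{x,\rho}=\int f\varphi_{x,\rho}$. Finally, let
$$m_f(r)=\int_{B_r}f,\qquad \tilde m_f(r)=\int_{B_r^c}f,\qquad\Phi_f(r)=2\int_{B_r}\int_{B_r^c}J(Df)K\,dy\,dx .$$

### 4.2. Solutions

Let $\mathcal H=\{f\in L^2:[f]_{W^{s,p}}<\infty\}$. We write $f\in\operatorname{dom}A$ and $Af=g$ if $f\in\mathcal H$, $g\in L^2$ and
$$\iint J(Df)\,D\phi\,K=\int g\phi\qquad\text{for all }\phi\in\mathcal H .$$
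A *solution* is a trajectory of the $L^2$ gradient flow with $u_0\in L^1\cap L^\infty$. We use the following facts from [MRT, V20, V21]. The estimates in (S3) are those of Bénilan and Crandall [BC].

* **(S1)** The solution is unique and belongs to $C([0,\infty);L^1\cap L^2)$. Moreover $u(t)\in\operatorname{dom}A$ for $t>0$, and $u_t=-Au$ for a.e. $t$.
* **(S2)** The flow preserves order and mass, and it is a contraction in $L^r$ for $1\le r\le\infty$. It preserves the class of radial nonincreasing functions.
* **(S3)** $|p-2|\,t\,\|u_t\|_{L^r}\le2\|u_0\|_{L^r}$ for $1\le r\le\infty$. If $p<2$ and $u\ge0$, then $(2-p)tu_t\le u$.
* **(S4)** The profile $F_M$ is positive, continuous, radial and nonincreasing, with integral $M$. For $t_0>0$, the function $U_M(x,t+t_0)$ is a solution. If $p>2$, then $F_M\asymp\langle x\rangle^{-n-sp}$.

If $u$ is a solution, so is $\lambda u(x,|\lambda|^{p-2}t)$. We therefore assume $M=1$ and write $U$ and $F$. Put
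$$\mathcal E(t)=\|u(\cdot,t)/U(\cdot,t)-1\|_{L^\infty}.$$
The map $u\mapsto k^{n\beta}u(k^\beta x,kt)$ preserves solutions and fixes $U$. A statement about an instant $t$ made *in rescaled variables* is to be read after applying this map with $k=t$. Then $U(\cdot,t)$ becomes $F$, and the derivative $\dot\lambda$ of a function of time becomes $t\dot\lambda$.

Let $f\in\operatorname{dom}A$ be radial and nonincreasing. Testing with $\int\psi(r)1_{B_r}\,dr$, where $0\le\psi\in C_c(0,\infty)$, shows that $\int_{B_r}Af=\Phi_f(r)$ for a.e. $r$. Together with (S3), this gives
$$AF=\beta\operatorname{div}(xF)\in L^1\cap L^\infty,\qquad\Phi_F(r)=\beta\omega r^nF(r)\quad\text{for a.e. }r.\tag{4.2}$$

### 4.3. Barriers

A *barrier* is a function $V$ that is locally Lipschitz in time with values in $L^1\cap L^2$, such that $V(t)\in\operatorname{dom}A$ and $AV$ is locally bounded in $L^1$. In upper bounds we may also add to $V$ a nonnegative Lipschitz function of $t$. The *residual* of $V$ is $\mathcal R=V_t+AV$. Its *gains* relative to a solution $u$ are
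$$G_\pm(x)=2\int\big[J(V(y)-V(x))-J(u(y)-V(x))\big]_\pm K\,dy .$$

**Lemma 4.1.** *For a.e. $t$,*
$$\frac d{dt}\int(u-V)_\pm\le-\int_{\{\pm(u-V)>0\}}(G_\pm\pm\mathcal R).$$

The proof is in Appendix A. Thus $u\le V$ persists if $G_++\mathcal R\ge0$ on $\{u>V\}$, and $u\ge V$ persists if $G_--\mathcal R\ge0$ on $\{u<V\}$.

Suppose that $p<2$ and that $|V(y)-V(x)|+|u(y)-V(x)|\le k$ for $y\in B_\rho(x)$. Then (4.1) gives
$$G_\pm(x)\ge\pm c\,k^{p-2}\rho^{-sp}(V-u)_{x,\rho}.\tag{4.3}$$
For any $p$, the barrier $V=\lambda(t)U(x,\tau(t))$ has residual
$$\mathcal R=\dot\lambda\,U(x,\tau)+\big(\lambda\dot\tau-J(\lambda)\big)U_t(x,\tau).\tag{4.4}$$

## 5. The degenerate case: $p>2$

### 5.1. The profile

**Proposition 5.1.** *The profile is strictly decreasing. There are $c_*,\kappa>0$ such that $F(r)=c_*r^{-n-sp}(1+O(r^{-\kappa}))$ as $r\to\infty$. Moreover, there is $\alpha>0$ such that, for $\tau/t$ in a compact subset of $(0,\infty)$,*
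$$\Big|\frac{U(x,\tau)}{U(x,t)}-1\Big|\le C\Big|\frac\tau t-1\Big|^\alpha .\tag{5.1}$$

**Proof.** **Step 1: strict monotonicity.** Suppose that $F=\xi$ on an open annulus. There $AF$ is given by the pointwise integral and equals $n\beta\xi$. Take $x,x'$ in the annulus with $|x|<|x'|$. Let $H$ be the half-space of points closer to $x$ than to $x'$, and let $y'$ be the reflection of $y$ in $\partial H$. Then
$$0=AF(x)-AF(x')=2\int_H\big[J(\xi-F(y))-J(\xi-F(y'))\big]\big[K(x-y)-K(x'-y)\big]dy .$$
The first bracket is nonpositive and the second is positive. Hence $F$ is symmetric about a hyperplane that misses the origin. Being radial, it is then periodic in one direction, which contradicts integrability.

**Step 2: the tail.** Let $r$ be large and $\rho\in[r,2r]$. Split $\Phi_F(\rho)=\Phi_1+\Phi_2$ according to whether $|x|<r/2$ or not. In $\Phi_1$ we have
$$(DF)^{p-1}=F(x)^{p-1}+O(F(r)),\qquad\int_{B_\rho^c}K\,dy=\frac{\omega}{sp}\rho^{-sp}\big(1+O(|x|/r)\big).$$
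Since $\int|x|^sF<\infty$, it follows that $\Phi_1=\frac{2\omega}{sp}\rho^{-sp}\big(\int F^{p-1}+O(r^{-s})\big)$.

Testing (4.2) with $\min\{F,F(r/2)\}$ gives $\iint_{|x|,|y|>r/2}|DF|^pK\le CF(r)$. By Hölder's inequality,
$$\frac1r\int_r^{2r}\Phi_2\,d\rho\le2\iint_{\substack{r/2<|x|<2r\\|y|>r/2}}|DF|^{p-1}\min\Big\{1,\frac{|x-y|}r\Big\}K\le CF(r)^{\frac{p-1}p}r^{\frac{n-sp}p}\le Cr^{-sp-\frac{n(p-2)}p}.$$
Put $c_*=\frac2{sp\beta}\int F^{p-1}$ and $2\kappa=\min\{s,n(p-2)/p\}$. By (4.2),
$$\frac1r\int_r^{2r}|\rho^{n+sp}F(\rho)-c_*|\,d\rho\le Cr^{-2\kappa}.$$
The value $F(r)$ lies between the averages of $F$ over $[r,r+r^{1-\kappa}]$ and $[r-r^{1-\kappa},r]$. This proves the expansion.

**Step 3.** By (4.2), $rF'$ is bounded. Combining this with Step 2, for bounded $h$ we get
$$|F(e^hx)/F(x)-1|\le C\min\big\{|h|\langle x\rangle^{n+sp},\ |h|+\langle x\rangle^{-\kappa}\big\}\le C|h|^\alpha ,$$
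which is (5.1). ∎

### 5.2. Eventual positivity

**Lemma 5.2.** *Under the assumptions of Theorem 2.1, $u(\cdot,t_0)\asymp U(\cdot,t_0)$ for some $t_0\geq1$.*

**Proof.** Comparison with $\pm CU(x,1+C^{p-2}t)$ gives $|u|\le C_1U$ for $t\ge1$, with $C_1\ge1$. As $u$ has mass one, there are $c_0,R>0$ such that $|\{u>2c_0\}\cap B_R|\ge c_0$ in rescaled variables. Hence every barrier with $V\le c_0$ satisfies
$$G_-\ge c\langle x\rangle^{-n-sp}.\tag{5.2}$$

Fix a small $\lambda_1\in(0,1)$. Take $V=-\lambda U(x,\tau)$ with $\lambda=C_1t^{-\gamma}$, $\dot\tau=\lambda^{p-2}$ and $\tau(1)=1$, up to the time $t_1$ at which $\lambda=\lambda_1$. Then $\lambda_1^{p-2}\le\tau/t\le C_1^{p-2}$. By (4.4), $\mathcal R\le C(\lambda_1)\gamma F$ in rescaled variables. For small $\gamma$, (5.2) and Lemma 4.1 give $u\ge V$.

If also $\gamma(p-2)\le1/2$, then $\tau(t_1)\le3\lambda_1^{p-2}t_1\le t_1$. Since $F$ is decreasing,
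$$u(\cdot,t_1)\ge-\lambda_1\big(t_1/\tau(t_1)\big)^{n\beta}U(\cdot,t_1)\ge-\kappa\, U(\cdot,t_1),\qquad\kappa:=\lambda_1^{sp\beta}.$$
Rescale so that $t_1=1$. On $[1,2]$ use $V=\lambda U(x,\tau)$ with $\lambda=\kappa(2t-3)$, $\dot\tau=|\lambda|^{p-2}$ and $\tau(1)=1$. Its residual is $2\kappa U(x,\tau)$. If $\lambda_1$ was chosen small enough, (5.2) again gives $u\ge V$. Hence $u(\cdot,2)\ge cF$. ∎

### 5.3. A decay estimate

**Proposition 5.3.** *For each $a>0$ there are $\gamma,C>0$, depending only on $a,n,s,p$, with the following property. If $u$ has mass one and $e^{-a}F\le u(\cdot,1)\le e^aF$, then $\mathcal E(t)\le Ct^{-\gamma}$ for $t\ge1$.*

**Proof.** **Step 1: the barriers.** Let $0<\gamma\le1/2$ and $0\le\delta\le1$. The parameter $\delta$ is needed only in Section 7. Put
$$\varepsilon=at^{-\gamma},\quad\lambda_\pm=e^{\pm\varepsilon},\quad\dot\tau_\pm=\lambda_\pm^{p-2+\delta},\quad\tau_\pm(1)=1,\quad V_\pm=\lambda_\pm U(x,\tau_\pm).$$
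All constants below are independent of $\gamma$ and $\delta$. We have $\tau_\pm\asymp t$ and $|\tau_\pm-t|\le C\varepsilon t$. By (4.4), in rescaled variables,
$$\pm\mathcal R_\pm\ge-C\gamma\varepsilon F+k_\pm U_t(x,\tau_\pm/t),\qquad c\delta\varepsilon\le k_\pm\le C\delta\varepsilon.\tag{5.3}$$

**Step 2: the gain.** Let $I(t)=\int(u-V_+)_++\int(V_--u)_+$ and $c_1=e^{-a}/4$. We claim that at each time with $I\le c_1\varepsilon$, in rescaled variables,
$$G_\pm\ge c\,\varepsilon\langle x\rangle^{-n-sp},\tag{5.4}$$
where $G_\pm$ refers to $V_\pm$.

For $\tau$ in a compact interval, the functions $U_t(\cdot,\tau)$ form a compact subset of $L^1$. So there are $R,\kappa>0$ such that
$$\int_Z|V_+-V_-|\le c_1\varepsilon\qquad\text{whenever }|Z\cap B_R|\le\kappa .$$
For such $Z$ we get $\int_Z(V_\pm-u)_\pm\le c_1\varepsilon+I\le2c_1\varepsilon$. On the other hand, conservation of mass gives $\pm\int(V_\pm-u)=|\lambda_\pm-1|\ge4c_1\varepsilon$. Therefore
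$$\int_{Z^c}(V_\pm-u)_\pm\ge2c_1\varepsilon .$$
Since $F$ is strictly decreasing, we may take $Z=B_R^c\cup\{y:|V_\pm(y)-V_\pm(x)|<\eta\}$, with $\eta>0$ independent of $x$ and $t$. By (4.1), the integrand of $G_\pm(x)$ is at least $c(V_\pm-u)_\pm(y)K$ on $Z^c$. This proves (5.4).

**Step 3.** Take $\delta=0$ and $\gamma$ small. By (5.3), (5.4) and Lemma 4.1, $I'\le0$ a.e. on $\{I\le c_1\varepsilon\}$. As $I(1)=0$, it follows that $I\equiv0$. Thus $V_-\le u\le V_+$, and (5.1) gives $\mathcal E\le C\varepsilon^\alpha$. ∎

## 6. Proof of Theorem 2.1

Lemma 5.2, scaling and Proposition 5.3 show that $\mathcal E(t)\to0$. Hence $e^{-1}U\le u\le eU$ at some later time. Starting from that time, we apply Proposition 5.3 with $a=1$. The resulting exponent depends only on $n,s,p$. At earlier times $t\ge1$ we use $|u|\le C_1U$. ∎

## 7. The singular case: $\frac{2n}{n+s}<p<2$

### 7.1. A gradient bound

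**Lemma 7.1.** *Let $u\ge0$ be a solution, $\kappa\in\{0,1\}$ and $v=u+\kappa$. Suppose that for $1\le t\le2$ we have $v\le L$, $|v_t|\le Lv$, and $v(x,t)\le Lv(y,t)$ whenever $|x-y|\le2$. Then $|\nabla v|\le C(L)v$ at $t=2$.*

**Proof.** Let $B$ be large and $|z|$ small, and put $\chi(t)=B|z|(t-1)^{-1/(sp)}$. We use
$$V=(1+\chi)\,v(x+z,t)-\kappa,$$
starting at the time when $\chi=L$. At that time $u\le V$. The residual satisfies $\mathcal R\ge-C\chi v/(t-1)$.

For $\rho\le1$ we have $(V-u)_{x,\rho}\ge(c\chi-C|z|/\rho)\,v(x,t)$. Choose $\rho=2C|z|/(c\chi)$, which is at most $1$ for large $B$. Then (4.3) gives $G_+\ge c'B^{sp}\chi v/(t-1)$. So $u\le V$ if $B=B(L)$ is large. Now let $z\to0$. ∎

By (S3), the case $\kappa=1$ applies to every nonnegative solution. In particular, $F$ is Lipschitz.

### 7.2. The profile

Put $\sigma=\frac{sp}{2-p}>n$ and
$$q=-\frac{rF'}F,\qquad T(r)=r^{sp}F(r)^{2-p},\qquad\Sigma(r)=\int_{B_r}F^{p-1}.$$
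We have $tU_t=\beta(q-n)U$ and $(2-p)\beta(\sigma-n)=1$. So (S3) gives $0\le q\le\sigma$. Consequently $T$ is nondecreasing, (5.1) holds with $\alpha=1$, and
$$|\nabla F|\le CF/\langle x\rangle,\qquad F^{p-2}\le C\langle x\rangle^{sp}.\tag{7.1}$$
We write $N(x,\rho)=F(x)^{p-2}\rho^{-sp}$. Fix $N_0\ge1$ such that $N(x,\rho)\ge N_0$ implies $\rho\le\langle x\rangle/8$.

**Proposition 7.2.** *We have $\Sigma(r)\le Cr^{n+sp}F(r)$ for $r\ge1$. Moreover, there are $\Lambda_0,b,R_0>0$ and $\zeta\in(0,\frac12]$ such that, for a.e. $r\ge R_0$,*
$$\beta(q-n)\ge\Lambda_0,\qquad\frac{2\Sigma(\zeta r)}{((1+\zeta)r)^{n+sp}}\ge bF(r),\qquad F(\zeta r)\ge2F(r),\tag{7.2}$$
*and*
$$\Lambda_1:=(2-p)\Lambda_0+(p-1)b>1 .$$

**Proof.** **Step 1: the flux.** For $|x|<r<|y|$ we have $(DF)^{p-1}\ge F(x)^{p-1}-F(r)^{p-1}$. Also $\int_{B_r^c}K\,dy\ge\frac\omega{sp}r^{-sp}$. Thus (4.2) gives
$$2r^{-n-sp}\Sigma(r)\le\big(sp\beta+C/T(r)\big)F(r).$$
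This proves the first assertion. With (7.1), it implies
$$F\ge c\langle x\rangle^{-n-sp},\qquad\int_{|y-x|>\rho}F(y)^{p-1}K\,dy\le C\big(1+N(x,\rho)\big)F(x).\tag{7.3}$$

Next let $r\geq1$ and $0<\zeta\le1/2$. For $\zeta r<|x|<r<|y|$ we have $DF\le C_\zeta F(r)\min\{1,|x-y|/r\}$. These pairs contribute at most $C_\zeta r^{n-sp}F(r)^{p-1}$ to $\Phi_F(r)$. Hence
$$\big(sp\beta-C_\zeta/T(r)\big)F(r)\le2(1-\zeta)^{-sp}r^{-n-sp}\Sigma(\zeta r).\tag{7.4}$$

**Step 2: averages of $q$.** Let $d=\sigma$ if $T$ is bounded, and $d=n+sp$ otherwise. We claim that
$$\big((q-d)F\big)_{x,\rho}\ge-o(1)F(x)\qquad\text{as }r=|x|\to\infty,\tag{7.5}$$
uniformly for $N=N(x,\rho)$ in compact subsets of $[N_0,\infty)$.

If $T$ is bounded, then $\rho\asymp r$ and $\int_1^\infty(\sigma-q)\,dr/r<\infty$. This gives (7.5).

Suppose that $T\to\infty$. We have $\beta((q-n)F)_{x,\rho}=-\iint J(DF)\,D\varphi_{x,\rho}\,K$. By (7.1) and the bound $\|\varphi_{x,\rho}(\cdot+z)-\varphi_{x,\rho}\|_{L^1}\le C(|z|/\rho)^s$, the pairs at distance less than $r/4$ contribute at most
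$$CF(r)^{p-1}r^{-sp}(r/\rho)^s=CF(r)\,T^{-1}(NT)^{1/p}=o(F(r))$$
in absolute value. For the other pairs we use $J(F(z)-F(y))\ge F(z)^{p-1}-2F(y)^{p-1}$. They contribute at least
$$2(r+\rho+\zeta r)^{-n-sp}\Sigma(\zeta r)-CF(r)/T .$$
Since $\rho/r\to0$, (7.5) follows from (7.4) by letting $r\to\infty$ and then $\zeta\to0$. In particular $d\le\sigma$.

**Step 3: a pointwise bound.** Fix $q_0\in(n,d)$ and put $Y=\sigma-q_0$. We show that $q\ge q_0$ for large $r$.

Choose a smooth $\Psi$ with $\Psi(\xi)\ge Y\xi$, with equality for $\xi\le1/2$, and with $\Psi(\xi)=2\sigma\xi$ for $\xi\ge1$. For large $R$ and small $h>0$ let
$$f=e^{\sigma h}F(e^hx),\qquad V=F+hF(R)\,\Psi\big(F/F(R)\big).$$
Then $Af=\beta\operatorname{div}(xf)$, and $E=\{f>V\}$ lies outside $B_R$. By (7.1) and (7.3),
$$\int|DF|^{p-1}\min\{1,|DF|/F(x)\}\,K\,dy\le CF(x).$$
Lemma B.1 therefore gives $|AV-\beta\operatorname{div}(xV)|\le C_1hF$, with $C_1$ independent of $R$ and $h$. Since $\operatorname{div}(x(f-V)_+)$ has integral zero, Lemma A.1 yields
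$$\int_EG_+\le C_1h\int_EF,$$
where the gain is taken relative to $f$.

For $x\in E$ choose $\rho$ with $N(x,\rho)=N\ge2N_0$. By (7.5), as $R\to\infty$,
$$(f-F)_{x,\rho}=\int_0^he^{\sigma h'}\big((\sigma-q)F\big)_{e^{h'}x,\,e^{h'}\rho}\,dh'\le he^{\sigma h}\big(\sigma-d+o(1)\big)(F)_{x,\rho}.$$
For $R\ge R(N)$ and small $h$, (4.3) thus gives $G_+\ge cN(d-q_0)hF$ on $E$. With $N$ large this forces $|E|=0$. Letting $h\to0$, we find $q\ge q_0$ wherever $F\le F(R)/2$.

**Step 4.** If $T\to\infty$, Step 3 and (7.4) allow us to take $\Lambda_0$ and $b$ arbitrarily close to $sp\beta=1+n(2-p)\beta>1$.

If $T$ is bounded, we can take $(2-p)\Lambda_0$ arbitrarily close to $1$. In this case $\zeta=1/2$ works with a fixed $b>0$, because $\Sigma(r/2)\ge cr^nF(r)^{p-1}$.

The last inequality in (7.2) follows from $q\ge q_0>1$ after enlarging $R_0$. ∎

### 7.3. A first decay estimate

From now on, $u$ is as in Theorem 2.2, with $M=1$.

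**Proposition 7.3.** *We have $\mathcal E(t)\to0$ as $t\to\infty$.*

**Proof.** By comparison, $u\le CU(x,1+C^{p-2}t)$. So (5.2) holds on $0\le t\le1$, in the original variables, for barriers with $0\le V\le c_0$. The barrier $V=(\kappa t)^{1/(2-p)}F$ has residual
$$(\kappa t)^{\frac{p-1}{2-p}}\Big(\frac\kappa{2-p}-\beta(q-n)\Big)F .$$
For small $\kappa$ this is nonpositive outside $B_{R_0}$ and at most $G_-$ inside. Hence $u(\cdot,1)\asymp F$.

We now follow the proof of Proposition 5.3. Step 1 is unchanged. In Step 2 we take $Z=B_R^c$, which suffices by (4.1), since $u$ and $V_\pm$ are bounded in rescaled variables. By (7.2), $U_t(x,\tau_\pm/t)\ge cF-C1_{B_{R'}}$ for some $R'$. So (5.3) and (5.4) give
$$G_\pm\pm\mathcal R_\pm\ge\varepsilon\big[c\langle x\rangle^{-n-sp}-C\delta1_{B_{R'}}+(c\delta-C\gamma)F\big].$$
This is nonnegative if first $\delta>0$ and then $\gamma>0$ are chosen small. We conclude as before. ∎

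In Sections 7.4 and 7.5, constants depend only on $n,s,p$ and the displayed parameters, unless we say otherwise. The meaning of "large $t$" depends on $u$.

### 7.4. The time derivative

To use reflections of $u$ as barriers, we need the first inequality in (7.2) for $u$ itself.

**Proposition 7.4.** *For each $\Lambda'\in(0,\Lambda_0)$ there is $R$ such that, for large $t$,*
$$tu_t\ge\Lambda'u\qquad\text{where }|x|\ge Rt^\beta .$$
*Moreover, $t|u_t|+t^\beta|\nabla u|\le Cu$ in $\mathbb R^n$ for large $t$.*

**Proof.** The second assertion follows from the first, (S3), and Lemma 7.1 with $\kappa=0$. By scaling, it suffices to prove the first for $3/2\le t\le2$, assuming that $\mathcal E\le\varepsilon_0$ on $[1/4,\infty)$ with $\varepsilon_0$ small. Then $|u_t|+|\nabla u|\le C$ for $1\le t\le2$.

**Step 1: averages.** We claim that for each $\delta>0$, if $\varepsilon_0$ is small, then for a.e. $t\in[1,2]$,
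$$|(Au-AU)_{x,\rho}|\le\delta NF(x)\qquad\text{whenever }N=N(x,\rho)\ge N_0 .\tag{7.6}$$

Let $k=\sup_{B_{4\rho}(x)}u\asymp F(x)$ and $v=(k-u)_+$. Let $\psi$ be a standard cutoff between $B_{2\rho}(x)$ and $B_{3\rho}(x)$. Young's inequality gives the usual Caccioppoli bound
$$-J(Du)\,D(v\psi^p)\ge c|Dv|^p\bar\psi^{\,p}-Ck^p|D\psi|^p,$$
where $\bar\psi$ is the larger of the two values of $\psi$. By (S3), $Au\ge-Cu$. Testing with $v\psi^p$, we obtain
$$\iint_{B_{2\rho}(x)\times B_{2\rho}(x)}|Du|^pK\le C(k^p\rho^{n-sp}+k^2\rho^n)\le Ck^p\rho^{n-sp}.$$
The same holds for $U$.

Now consider $\iint[J(Du)-J(DU)]\,D\varphi_{x,\rho}\,K$, and let $0<\eta<1$. By Hölder's inequality, the pairs at distance less than $\eta\rho$ contribute at most $C\eta^{1-s}NF(x)$. For the others we use $|J(a)-J(b)|\le2|a-b|^{p-1}$ and (7.3). They contribute at most $C\varepsilon_0^{p-1}\eta^{-sp}NF(x)$. Choosing $\eta$ and then $\varepsilon_0$ proves (7.6).

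**Step 2: an iteration.** Put
$$Z_u=\frac u{2-p}-tu_t\ge0,\qquad Y_*=\Lambda_0-\Lambda' .$$
By (7.2) there is a smooth $\Psi$, equal to $(\frac1{2-p}-\Lambda_0)\xi$ near $\xi=0$, such that $Z_U\le\Psi(U)$ for $1\le t\le2$. Fix $\kappa\in(0,1)$, and let $P(Y,t_1)$ be the statement
$$Z_u\le\Psi(u)+Y(u+\kappa)\qquad\text{a.e. in }\mathbb R^n\times(t_1,2).$$
As $u_t$ is bounded, $P(Y,1)$ holds for some finite $Y$. We will show that, for $Y\ge Y_*$ and $1\le t_1\le3/2$,
$$P(Y,t_1)\ \Longrightarrow\ P(Y/2,\,t_1+2\Delta),\qquad\Delta=\frac{Y_*}{8Y},\tag{7.7}$$
provided $\varepsilon_0$ is small, independently of $\kappa$ and $Y$. Under iteration the waiting times add up to at most $1/2$, so $P(Y_*,3/2)$ follows. Letting $\kappa\to0$ then gives $tu_t\ge\Lambda'u$ wherever $u$ is small, as required.

**Step 3: proof of (7.7).** The function $u_h=e^{h/(2-p)}u(x,e^{-h}t)$ is a solution, and $\partial_hu_h=e^{h/(2-p)}Z_u(x,e^{-h}t)$. On $[t_1+\Delta,2]$ we compare it with
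$$V=u+h\big[\Psi(u)+\chi(t)(u+\kappa)\big].$$
Here $\chi$ decreases linearly from $2Y$ to $Y/2$ in time $\Delta$ and is constant afterwards. If $h>0$ is small in terms of $\kappa$ and $Y$, then $P(Y,t_1)$ gives $u_h\le V$ initially.

Apply Lemma B.1 to compute $AV$. The error there is $O(h\langle x\rangle^{-n-sp})=O(hF)$, because $u$ is Lipschitz and $\Psi'(u)$ is constant outside a fixed ball. Also $|u_t|\le CY(u+\kappa)$ by $P(Y,t_1)$. Hence
$$\mathcal R\ge-C_1hY^2(F+\kappa),$$
with $C_1$ independent of $\kappa$, $Y$ and $\varepsilon_0$.

By (7.6) and $Z_U\le\Psi(U)$,
$$(u_h-u)_{x,\rho}\le h(\Psi(u))_{x,\rho}+Ch(\delta N+\varepsilon_0+h)F(x).$$
At a point where $u_h>V$, (4.3) applies with $k=CF(x)$ and gives
$$G_+\ge cNh\big[c'Y(F+\kappa)-C(\delta N+\varepsilon_0+h)F\big].$$
Take $N=LY$ with $L$ large, and then $\delta$, $\varepsilon_0$ and $h$ small. We get $G_++\mathcal R\ge0$, so $u_h\le V$. Letting $h\to0$ proves (7.7). ∎

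### 7.5. Moving planes

We show that $u$ becomes radially decreasing about some point, at a rate strictly faster than $t^{-\min\{1,\beta\}}$. Fix $\Lambda\in(1,\Lambda_1)$, with $\Lambda<\beta$ if $\beta>1$.

We work with the direction $e_1$. All estimates are uniform under rotations of the coordinates. Let $x^\mu$ be the reflection of $x$ in $\{x_1=\mu\}$, and put $u^\mu(x,t)=u(x^\mu,t)$. Define
$$a_+(\mu,t)=\sup_{x_1\ge\mu'\ge\mu}\log\frac{u(x,t)}{u^{\mu'}(x,t)},\qquad a_-(\mu,t)=\sup_{x_1\le\mu'\le\mu}\log\frac{u(x,t)}{u^{\mu'}(x,t)} .$$
Since $F$ is radial and nonincreasing, $a_\pm(0,t)\le3\mathcal E(t)$ for large $t$.

Let $g(x)=e^{-|x|^2/2}$, and let $X(t)$ be a maximum point of $W=u(\cdot,t)*g(\cdot/t^\beta)$. In rescaled variables, $W\to F*g$ in $C^2$. The limit has negative radial derivative away from $0$ and negative definite Hessian at $0$. Hence $X\to0$ in these variables. With $z_\mu=X+(\mu-X_1)e_1$, put
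$$\Gamma(\mu)=-\partial_1W(z_\mu)=\int_{y_1>\mu}(u^\mu-u)(y)\,(y_1-\mu)\,g(y-z_\mu)\,dy .$$
As $\Gamma(X_1)=0$, the convergence in $C^2$ gives
$$c\le\frac{\Gamma(\mu)}{\mu-X_1}\le C\tag{7.8}$$
for $\mu$ in any fixed bounded interval and $t$ large.

**Lemma 7.5.** *There are $a_*,L,C>0$ with the following property. Let $t_1$ be large, $0<a_1\le a_*$ and $a_+(\mu,t_1)\le a_1$. Put $a(t)=a_1(t/t_1)^{-\Lambda}$. Then:*

1. *$a_+(\mu-ht_1^\beta,t_1)\le a_1+Ch$ for $h>0$.*
2. *$X_1(t)\le\mu+Ca_1t_1^\beta$ for $t_1\le t\le2t_1$.*
3. *If $\mu-X_1(t)\ge La(t)t^\beta$ on $[t_1,t_2]$, then $a_+(\mu,t)\le a(t)$ on $[t_1,t_2]$.*

*The mirror statements hold for $a_-$.*

**Proof.** Part 1 follows from $t^\beta|\nabla u|\le Cu$. For the other parts we use Lemma A.2 with barriers $V=e^{\alpha(t)}u^\mu$, whose residual is
$$\mathcal R=\dot\alpha V+\big(e^\alpha-e^{(p-1)\alpha}\big)u^\mu_t .$$
The same arguments apply to all planes $\mu'\ge\mu$.

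If $t\dot\alpha=C\alpha$ with $C$ large, then $\mathcal R\ge0$ by Proposition 7.4. Thus $a_+(\mu,t)\le Ca_1$ on $[t_1,2t_1]$. In rescaled variables, $\Gamma(\mu')\ge-Ca_1$ for $\mu'\ge\mu$. If $\mu<X_1$, apply (7.8) at $\mu'=\max\{\mu,X_1-1\}$. For small $a_*$ this proves part 2.

For part 3 take $\alpha=a$. We must check that $G_1+G_2+\mathcal R\ge0$ at points with $x_1>\mu$ and $u(x)>V(x)$. We use rescaled variables. Below, $o(1)$ denotes quantities that are small when $a_*$ is small and $t_1$ is large.

*Far points.* Since $\mu\ge X_1=o(1)$, we have $|x^\mu|\le|x|+o(1)$. Together with $u(x^\mu)<u(x)$, this gives $u(x^\mu)=(1+o(1))F(x)$. In particular, $|x^\mu|$ is large when $|x|$ is large. Choose $\Lambda'<\Lambda_0$ with $(2-p)\Lambda'+(p-1)b>\Lambda$. By Proposition 7.4 there is $R_1\ge R_0$ such that
$$\mathcal R\ge\big[(2-p)\Lambda'-\Lambda-o(1)\big]aF(x)\qquad\text{for }|x|\ge R_1 .$$
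For $|y|\le\zeta|x|$, (7.2) gives $u(y)\ge u(x)>V(x)$. By concavity of $J$ on $[0,\infty)$,
$$J(e^au(y)-V(x))-J(u(y)-V(x))\ge(e^{(p-1)a}-1)u(y)^{p-1}\ge(p-1)a\,u(y)^{p-1}.$$
Hence $G_2\ge(p-1)(b-o(1))\,aF(x)$ by (7.2), and $G_2+\mathcal R\ge0$.

*Near points.* Let $|x|\le R_1$ and $\ell=x_1-\mu$. Here $\mathcal R\ge-Ca$. For $y_1>\mu$ we have $|x-y^\mu|^2-|x-y|^2=4\ell(y_1-\mu)$, and therefore
$$K(x-y)-K(x-y^\mu)\ge c\,\ell\,(y_1-\mu)\,g(y-z_\mu).$$
By (4.1) and (7.8), $G_1\ge c\ell\,\Gamma(\mu)\ge c\ell La$. Integrating over $B_\ell(x^\mu)$ gives $G_2\ge ca\ell^{-sp}$. Finally, $\inf_{\ell>0}(L\ell+\ell^{-sp})\to\infty$ as $L\to\infty$, so a large $L$ suffices. ∎

**Proposition 7.6.** *There are $\nu=\nu(n,s,p)>\min\{1,\beta\}$, a point $x_0$ and a constant $C=C(u)$ such that, for large $t$,*
$$u(y,t)\le(1+Ct^{-\nu})\,u(x,t)\qquad\text{whenever }|y-x_0|\ge|x-x_0|+Ct^{\beta-\nu}.$$

**Proof.** If $|y-x_0|\ge|x-x_0|+2R$, then the half-space of points closer to $x$ than to $y$ contains $B_R(x_0)$. So it suffices to prove, uniformly in the direction $e_1$, that
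$$a_+\big(x_0\cdot e_1+Ct^{\beta-\nu},\,t\big)\le Ct^{-\nu}.\tag{7.9}$$

**Step 1: moving outwards.** Let $\mu,t_1,a_1,a$ be as in Lemma 7.5, and put $t_j=2^{j-1}t_1$. Define $\mu_1=\mu$ and $\mu_{j+1}=\mu_j+C'a(t_j)t_j^\beta$, with $C'$ large. Parts 2 and 3 of the lemma give, by induction,
$$X_1(t)\le\mu_{j+1},\qquad a_+(\mu_{j+1},t)\le a(t)\qquad\text{on }[t_j,t_{j+1}].$$
If $\beta>1$, we start from $\mu=0$ and obtain (7.9) with $x_0=0$ and $\nu=\Lambda$.

Assume from now on that $\beta\le1<\Lambda$. Then the increments are summable, and
$$X_1(t)\le\mu+C_*a_1t_1^\beta,\qquad a_+(\mu+C_*a_1t_1^\beta,t)\le a(t)\qquad\text{for }t\ge t_1.\tag{7.10}$$

**Step 2: moving inwards.** Call an interval $[\mu_-,\mu_+]$ of length $w$ *trapping from time $t_1$* if
$$\mu_-\le X_1(t)\le\mu_+,\qquad t^\beta a_\pm(\mu_\pm,t)\le w\,(t/t_1)^{\beta-\Lambda}\qquad\text{for }t\ge t_1 .$$
By (7.10), such an interval exists with $t_1$ large and $wt_1^{-\beta}$ as small as we wish. We claim that it contains an interval of length $(1-\eta/2)w$ that is trapping from time $Qt_1$, with $\eta$ and $Q$ depending only on $n,s,p$.

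We choose $S$ large, then $\delta$ small, then $\eta\ll\delta$. Define $t_2$ by $(t_2/t_1)^{\beta-\Lambda}=\eta$. We first show that, for some $t_3\in[t_2,St_2]$, one of the endpoints stays at distance at least $\delta w$ from $X_1(t)$ throughout $[t_3,St_3]$.

If $\mu_+$ fails to do so for $t_3=t_2$, pick $t_3\in[t_2,St_2]$ with $\mu_+-X_1(t_3)<\delta w$. Put $h=wt_3^{-\beta}$. By part 1 of Lemma 7.5, $a_-(\mu_+,t_3)\le Ch$. So at time $t_3$, in rescaled variables,
$$|u^{\mu_+}-u|\le ChF,\qquad u-u^{\mu_+}\le C\delta hF\ \text{ on }\{x_1>\mu_+\},\qquad\Gamma(\mu_+)\le C\delta h .$$
The last two bounds show that the integral of $|u^{\mu_+}-u|$ against the weight in $\Gamma$ is at most $C\delta h$. With the first bound this gives $\|u^{\mu_+}-u\|_{L^1}\le\delta'h$, where $\delta'\to0$ as $\delta\to0$.

By $L^1$ contraction, the last estimate persists for $t\ge t_3$. Then (7.8) gives $\mu_+-X_1(t)\le C\delta'S^\beta w\le w/2$ on $[t_3,St_3]$. So $\mu_-$ has the required property.

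By symmetry we may now assume that $\mu_+-X_1\ge\delta w$ on $[t_3,St_3]$. Let $\mu=\mu_+-\eta w$. Part 1 of Lemma 7.5 gives $t_3^\beta a_+(\mu,t_3)\le C\eta w$. If $CL\eta\le\delta-\eta$, part 3 yields
$$(St_3)^\beta a_+(\mu,St_3)\le C\eta S^{\beta-\Lambda}w .$$
Apply (7.10) from time $St_3$, with $S$ so large that $C_*CS^{\beta-\Lambda}\le1/2$. For small $\eta$, it shows that $[\mu_-,\mu_+-\eta w/2]$ is trapping from time $S^2t_2$. The claim follows.

**Step 3.** Iterating the claim, we find $\kappa=\kappa(n,s,p)>0$ such that at each large time $t$ there is a trapping interval of length at most $C(u)t^{-\kappa}$. This holds in every direction. Hence $X(t)$ converges to a point $x_0$, and $x_0\cdot e_1$ belongs to all the trapping intervals. This gives (7.9) with $\nu=\beta+\kappa$. ∎

## 8. Proof of Theorem 2.2

Take $x_0$ and $\nu$ from Proposition 7.6. If $\beta<1$, decrease $\nu$ so that $\beta<\nu<1$. Thus $\nu\ne1$ in all cases. Put $\gamma=\min\{1,\nu\}$. By (7.1),
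$$|U(x-x_0,t)/U(x,t)-1|\le Ct^{-\beta}.$$
So we may translate $x_0$ to the origin, and it suffices to prove $\mathcal E(t)\le Ct^{-\gamma}$ for large $t$. Constants may now depend on $u$.

**Step 1: radial envelopes.** Since $q\le\sigma$ and $\liminf_{r\to\infty}q>n$, we have
$$\min\{m_F(r),\tilde m_F(r)\}\asymp r^nF(r).\tag{8.1}$$
At a large time $t$, put $\underline u(r)=\min_{|x|\le r}u$ and $\overline u(r)=\max_{|x|\ge r}u$. In rescaled variables these functions are nonincreasing, uniformly Lipschitz and comparable to $F$. Proposition 7.6 gives $\overline u(r+h)\le(1+h)\underline u(r)$ with $h=Ct^{-\nu}$. Consequently
$$0\le\overline u-\underline u\le Ch,\qquad\int_{B_r^c}(\overline u-\underline u)\le Ch\,\tilde m_F(r)\quad\text{for }r\ge1.$$
It follows that, for all radii,
$$m_{\overline u}\le\lambda m_{\underline u},\qquad\tilde m_{\overline u}\le\lambda\tilde m_{\underline u},\qquad\lambda=1+Ch.\tag{8.2}$$

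**Step 2: the time shift.** Note that $-\tau\partial_\tau m_{U(\tau)}(r)=\beta\omega r^nU(r,\tau)$. If $f$ has mass one, then $m_f-m_{U(\tau)}=\tilde m_{U(\tau)}-\tilde m_f$. So (8.1) gives, for small $\varepsilon$,
$$m_f\le(1+\varepsilon)m_{U(\tau)}\ \text{ and }\ \tilde m_f\ge(1-\varepsilon)\tilde m_{U(\tau)}\quad\Longrightarrow\quad m_f\le m_{U(\tau-C\varepsilon\tau)}.\tag{8.3}$$
The analogous lower bound holds as well.

Let $\theta=\theta(t)$ be the least nonnegative number with
$$m_{U(t+\theta)}\le m_{u(t)}\le m_{U(t-\theta)} .$$
By Proposition 7.3 and (8.3), $\theta(t)=o(t)$. By (8.2),
$$m_{\overline u}\le\lambda m_{U(t-\theta)},\qquad\tilde m_{\underline u}\ge\lambda^{-1}\tilde m_{U(t-\theta)}.$$
Let $\underline u$ and $\overline u$ evolve for a time $t'\in[0,t]$. The resulting solutions enclose $u(t+t')$. Proposition A.3 therefore gives
$$m_{u(t+t')}\le\lambda\,m_{U(t-\theta+\lambda^{p-2}t')},\qquad\tilde m_{u(t+t')}\ge\lambda^{-1}\tilde m_{U(t-\theta+\lambda^{2-p}t')}.$$
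By (5.1) with $\alpha=1$, we can apply (8.3) with $\tau=t+t'-\theta$ and $\varepsilon=Ch$. The lower bound for $m_{u(t+t')}$ is obtained in the same way. Thus
$$\theta(t+t')\le\theta(t)+Ct^{1-\nu},\qquad0\le t'\le t .$$
Summing over dyadic intervals gives $\theta(t)\le Ct^{1-\gamma}$. In rescaled variables this means
$$|m_u(r)-m_F(r)|\le Ct^{-\gamma}r^nF(r).\tag{8.4}$$

**Step 3: averages.** We remain in rescaled variables. Integration by parts, (8.4) and $0\le q\le\sigma$ give
$$\Big|\int_{B_r}F^{p-2}(u-F)\Big|\le Ct^{-\gamma}\Sigma(r).\tag{8.5}$$
Let $\psi$ be the average of $\varphi_{x,\rho}$ over $O(n)$. Then
$$(u-F)_{x,\rho}=-\int_0^\infty(m_u-m_F)\,\psi'\,dr+\int(u-\underline u)(\varphi_{x,\rho}-\psi).$$
By (8.4) and Step 1,
$$|(u-F)_{x,\rho}|\le C_\rho t^{-\gamma}\qquad\text{for }|x|\le R_0,\ \rho\le1.\tag{8.6}$$

**Step 4: from averages to the relative error.** Let $0<\varepsilon_0\le1/3$, and let $t_0$ be so large that $\mathcal E\le\varepsilon_0$ on $[t_0,\infty)$. We use the barriers
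$$V_\pm=(1\pm\varepsilon)U,\qquad\varepsilon=\varepsilon_0(t/t_0)^{-\gamma},$$
which enclose $u$ at time $t_0$. The ratio $\kappa=t^{-\gamma}/\varepsilon=t_0^{-\gamma}/\varepsilon_0$ is small when $t_0$ is large. Since $\gamma\le1$, in rescaled variables
$$\pm\mathcal R_\pm\ge\big[(2-p)\beta(q-n)-1-C\varepsilon_0\big]\varepsilon F .$$

Suppose that $|x|\ge R_0$ and $|y|\le\zeta|x|$. By (7.2), both $V_\pm(y)-V_\pm(x)$ and $u(y)-V_\pm(x)$ lie in $[0,(1+\varepsilon_0)F(y)]$. By the mean value theorem, the bracket in the definition of $G_\pm(x)$ is at least
$$(p-1)\big((1+\varepsilon_0)F(y)\big)^{p-2}\big[\varepsilon F\mp(u-F)\big](y).$$
Using (8.5) and (7.2), we obtain
$$G_\pm\pm\mathcal R_\pm\ge\big[\Lambda_1-1-C\varepsilon_0-C\kappa\big]\varepsilon F\qquad\text{for }|x|\ge R_0 .$$
For $|x|\le R_0$, (4.3) and (8.6) give
$$G_\pm\pm\mathcal R_\pm\ge\big[\rho^{-sp}(c-C_\rho\kappa)-C\big]\varepsilon .$$
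Recall that $\Lambda_1>1$. Choose $\varepsilon_0$ and $\rho$ small, and then $t_0$ large. Both right-hand sides are then nonnegative. Lemma 4.1 gives $V_-\le u\le V_+$ for $t\ge t_0$, which completes the proof. ∎

## 9. Examples

Both examples are valid for all admissible $p$. They show that Theorem 2.2 is sharp, and that $\gamma\le\min\{1,\beta\}$ in Theorem 2.1.

**Example 9.1 (A shift in time).** Let $u_0=F$, so that $u(x,t)=U(x,t+1)$. For $t\ge1$,
$$\mathcal E(t)\ge\|u(t)-U(t)\|_{L^1}\ge m_{U(t)}(t^\beta)-m_{U(t+1)}(t^\beta)\ge c/t .$$

**Example 9.2 (A shift in space).** Let $u$ be any solution of mass one, for instance one with smooth, compactly supported data. Comparing masses in a half-space gives, for $t\ge1$,
$$\|U(\cdot-e_1,t)-U(\cdot,t)\|_{L^1}\ge\int_{\{0<x_1<t^{-\beta}\}}F\ge ct^{-\beta}.$$
Hence $u$ and $u(\cdot-e_1,\cdot)$ cannot both be within $o(t^{-\beta})$ of $U$ in $L^1$.

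## Appendix A. Comparison principles

### A.1. Comparison with a gain

**Lemma A.1.** *Let $u\in\operatorname{dom}A$, and let $V$ be an element of $\operatorname{dom}A$ plus a nonnegative constant. If $Au,AV\in L^1$ and $E=\{u>V\}$, then*
$$\int_E(Au-AV)\ge\int_EG_+ .$$

**Proof.** Put $\Theta(x,y)=J(Du)-J(DV)$ and test with $\phi_j=\min\{j(u-V)_+,1\}$. Since $\Theta\,D\phi_j\ge0$, Fatou's lemma gives
$$\int_E(Au-AV)\ge2\int_E\int_{E^c}\Theta\,K .$$
For $x\in E$ and every $y$, monotonicity of $J$ gives
$$\Theta(x,y)\ge J(V(y)-V(x))-J(u(y)-V(x)).\tag{A.1}$$
The right-hand side is nonnegative exactly when $y\notin E$. ∎

**Proof of Lemma 4.1.** For the upper sign, combine Lemma A.1 with
$$\frac d{dt}\int(u-V)_+=-\int_E(Au-AV+\mathcal R).$$
For the lower sign, apply the result to $-u$ and $-V$. ∎

### A.2. Comparison with a reflection

**Lemma A.2.** *Let $u\ge0$ be a solution, $P$ an open half-space and $x'$ the reflection of $x$ in $\partial P$. Let $V=\lambda(t)u(x',t)$ with $\lambda\ge1$ Lipschitz, and let $E=P\cap\{u>V\}$. Then for a.e. $t$,*
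$$\frac d{dt}\int_P(u-V)_+\le-\int_E(G_1+G_2+\mathcal R),$$
*where the nonnegative functions $G_1$ and $G_2$ are*
$$G_1(x)=2\int_P\big[J(V(y)-V(x))-J(u(y)-V(x))\big]_+\big(K(x-y)-K(x-y')\big)\,dy,$$
$$G_2(x)=2\int_{\mathbb R^n}\big[J(\lambda u(y)-V(x))-J(u(y)-V(x))\big]\min\{K(x-y),K(x'-y)\}\,dy .$$

**Proof.** Let $f=(u-V)_+$. At most one of $f(x)$ and $f(x')$ is nonzero. For $x\in P$ and $y\notin P$ we thus have
$$f(x)\le|f(x)-f(y)|+|f(y)-f(x')|,\qquad K(x-y)\le K(x'-y).$$
This shows that $f1_P\in\mathcal H$. Test with $\phi_j=\min\{jf1_P,1\}$ and group $y$ with $y'$:
$$\int(Au-AV)\phi_j=\iint_{P\times P}\Theta\,D\phi_j\,\big(K(x-y)-K(x-y')\big)+2\iint_{P\times P}\big[\Theta(x,y)+\Theta(x,y')\big]\phi_j(x)K(x-y').$$
The integrals converge absolutely by Hölder's inequality. The first integrand is nonnegative and produces $G_1$, as in Lemma A.1. By (A.1), for $x\in E$,
$$\Theta(x,y)+\Theta(x,y')\ge\sum_{z\in\{y,y'\}}\big[J(\lambda u(z)-V(x))-J(u(z)-V(x))\big]\ge0 .$$
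So the second integral produces $G_2$. We conclude as in the proof of Lemma 4.1. ∎

### A.3. Comparison of concentrations

**Proposition A.3.** *Let $\frac{2n}{n+s}<p<2$. Let $v$ and $w$ be solutions with nonnegative, radial, nonincreasing and Lipschitz data. Then $\sup_r(m_v-m_w)$ is nonincreasing in time. In particular, each of the relations $m_v\le m_w$ and $\tilde m_v\ge\tilde m_w$ is preserved by the flow.*

**Proof.** The solutions remain Lipschitz by $L^\infty$ contraction. Hence $\Phi_v$ and $\Phi_w$ are continuous in $(r,t)$ for $r>0$, and $\partial_t(m_v-m_w)=\Phi_w-\Phi_v$. The function $m_v-m_w$ is continuous on $[0,\infty]\times[0,\infty)$. It is constant in time at $r=0$ and at $r=\infty$. By considering a maximum of $m_v-m_w-\varepsilon t$, we see that it suffices to prove $\Phi_w(r)\le\Phi_v(r)$ whenever $r\in(0,\infty)$ maximizes $m_v-m_w$ at a given time.

At such an $r$,
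$$\int_{B_r\setminus B_\rho}(w-v)\le0\quad\text{for }0\le\rho<r,\qquad\int_{B_\rho\setminus B_r}(w-v)\ge0\quad\text{for }\rho>r.\tag{A.2}$$
In the fluxes we may replace $K$ by its average $k(|x|,|y|)$ over spheres. As $K$ is subharmonic away from the origin, $k(r_1,r_2)$ is nondecreasing in $r_1<r_2$. By homogeneity it is nonincreasing in $r_2$. The truncations $k_j=\min\{k,j\}$ have the same monotonicity.

For $|x|<r<|y|$ we have $Dv,Dw\ge0$. For $\eta>0$, concavity gives
$$(Dw+\eta)^{p-1}-(Dv+\eta)^{p-1}\le(p-1)(Dv+\eta)^{p-2}D(w-v).$$
Multiply by $k_j$ and integrate over $B_r\times B_r^c$. The right-hand side becomes
$$(p-1)\Big[\int_{B_r}(w-v)\,\psi_1-\int_{B_r^c}(w-v)\,\psi_2\Big],$$
where
$$\psi_1(x)=\int_{B_r^c}(Dv+\eta)^{p-2}k_j\,dy,\qquad\psi_2(y)=\int_{B_r}(Dv+\eta)^{p-2}k_j\,dx .$$
Both weights are bounded, radial and nonnegative. Since $p<2$, $\psi_1$ is nondecreasing and $\psi_2$ is nonincreasing. By (A.2) and the layer cake formula, the expression in square brackets is nonpositive. Letting $\eta\to0$ and then $j\to\infty$ gives $\Phi_w(r)\le\Phi_v(r)$.

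Finally, the two relations in the statement say that the supremum is attained at $r=0$ and at $r=\infty$, respectively. ∎

## Appendix B. A chain rule

**Lemma B.1.** *Let $1<p<2$, and let $v\in\operatorname{dom}A$ be nonnegative and Lipschitz, with $v\to0$ at infinity. Let $H\in C^2([0,\sup v])$ satisfy $\frac12\le H'\le2$ and be linear near $0$, with $H(0)=0$. Then $H(v)\in\operatorname{dom}A$, and*
$$\big|AH(v)-H'(v)^{p-1}Av\big|(x)\le C_p\int|Dv|^{p-1}\,\Omega(x,y)\,K\,dy,$$
*where $\Omega(x,y)$ is the oscillation of $H'$ between $v(x)$ and $v(y)$.*

**Proof.** Put $k_0=H'(v)^{p-1}$ and $k=(DH(v)/Dv)^{p-1}$, with $k=k_0(x)$ where $Dv=0$. The function $k_0$ is Lipschitz and constant outside a ball. Hence $k_0\phi\in\mathcal H$ for every $\phi\in\mathcal H$. Since $k$ is symmetric,
$$\iint J(DH(v))\,D\phi\,K=\iint J(Dv)\,D(k_0\phi)\,K+2\int\phi(x)\int J(Dv)\big(k(x,y)-k_0(x)\big)K\,dy\,dx .$$
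Moreover, $|k(x,y)-k_0(x)|\le C_p\Omega(x,y)$. We have $\Omega\le C|Dv|$, and $\Omega=0$ when both points lie outside a fixed ball. So the last inner integral converges absolutely and is $O(\langle x\rangle^{-n-sp})$. In particular it belongs to $L^1\cap L^2$, and the lemma follows. ∎
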